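\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\n}{{\bf n}}
\newcommand{\m}{{\bf m}}
\newcommand{\p}{{\bf p}}
\newcommand{\s}{{\bf s}}
\newcommand{\e}{{\bf e}}
\newcommand{\wD}{\widetilde{\Delta}}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Ratio asymptotic in arbitrary directions]{Ratio asymptotic in arbitrary directions of mixed type multiple orthogonal polynomials for two Nikishin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the directions in which the mixed type multiple orthogonal polynomials of two Nikishin systems have ratio asymptotic under the Denisov--Rakhmanov condition. Earlier theorems require the components of the multi-indices to stay a bounded distance apart. We prove that the ratio converges along every sequence with a given direction, marginal or not, if and only if the contact sets of a vector equilibrium problem are intervals. The limit is then a conformal map of a Riemann surface which depends on the direction. The criterion holds near the diagonal, and in all directions for a large class of systems, but it can fail even for Lebesgue measures. The main tool is a Denisov--Rakhmanov--Remling theorem for varying weights.
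\end{abstract}

\maketitle

{\it A.M.S. Subject Classification.} Primary: 42C05, 30E10; Secondary: 41A21, 31A15.

\section{Introduction}

Let $\sigma_j$, $-m_2\le j\le m_1$, be finite Borel measures of constant sign with compact supports $E_j\subset\R$. We write $\Delta_j$ for the convex hull of $E_j$ and require $\Delta_j\cap\Delta_{j+1}=\emptyset$. For other values of $j$ these sets are empty. Every measure is assumed to satisfy the Denisov--Rakhmanov condition
\begin{equation}\label{DR}
E_j=\wD_j\cup e_j,\qquad |\sigma_j'|>0\ \text{ a.e. on }\wD_j,
\end{equation}
where $\wD_j$ is a nondegenerate closed interval and $e_j\subset\R\setminus\wD_j$ can accumulate only at its ends. Put $\wh\sigma(z)=\int(z-x)^{-1}d\sigma(x)$ and
\[
s^1_{j,j}=\sigma_j,\quad s^2_{j,j}=\sigma_{-j},\quad ds^i_{j,k}=\wh s^{\,i}_{j+1,k}\,ds^i_{j,j}\ \ (j<k),\quad \wh s^{\,i}_{j+1,j}\equiv1 .
\]
Then $(s^i_{0,0},\dots,s^i_{0,m_i})$, $i=1,2$, are two Nikishin systems \cite{Nik} with the common base $\sigma_0$. For $\n_i=(n_{i,0},\dots,n_{i,m_i})\in\Z_+^{m_i+1}$ let $|\n_i|=\sum_kn_{i,k}$ and
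\[
\mathcal L^i(\n_i)=\Big\{\sum_{k=0}^{m_i}a_k\wh s^{\,i}_{1,k}:\ a_k\text{ polynomials},\ \deg a_k<n_{i,k}\Big\}.
\]
A multi-index is a pair $\n=(\n_1;\n_2)$ with $|\n|:=|\n_1|=|\n_2|+1$. Its mixed type multiple orthogonal polynomials $a_{\n,k}$ are the coefficients of a nonzero form $\A_{\n,0}\in\mathcal L^1(\n_1)$ which is orthogonal to $\mathcal L^2(\n_2)$ with respect to $\sigma_0$. The cases $m_2=0$ and $m_1=0$ give the polynomials of type I and type II. We also use the forms
\[
\A_{\n,j}=\sum_{k=j}^{m_1}a_{\n,k}\wh s^{\,1}_{j+1,k}\quad(j\ge0),\qquad
\A_{\n,j-1}(z)=\int\frac{\A_{\n,j}(x)\,d\sigma_j(x)}{z-x}\quad(j\le0).
\]
We call $\n$ \emph{ordered} if $n_{i,0}\ge\dots\ge n_{i,m_i}$ for $i=1,2$. In that case $\A_{\n,0}$ is unique up to a factor, and we take $a_{\n,0}$ monic. For $l=(l_1;l_2)$, $0\le l_i\le m_i$, set $\n^l=(\n_1+\e_{l_1};\n_2+\e_{l_2})$, where the $\e_k$ are the unit vectors. Our subject is the ratio $\A_{\n^l,j}/\A_{\n,j}$.

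For $m_1=m_2=0$ its convergence is the theorem of Rakhmanov \cite{Rak}, extended to \eqref{DR} by Denisov \cite{Den}. Type II polynomials were treated in \cite{ALR,LL}. Fidalgo, L\'opez Garc\'{\i}a, L\'opez Lagomasino and Sorokin \cite[Theorem 2]{FLLS} proved convergence for mixed type polynomials with ordered multi-indices. Fidalgo and L\'opez Lagomasino \cite[Theorem 1.6]{FL} extended this to the case when $\n$ and $\n^l$ are ordered by the same permutations. All these theorems assume
\begin{equation}\label{old}
\sup_{\n}\ \max_{i,j,k}|n_{i,j}-n_{i,k}|<\infty,
\end{equation}
although the logarithmic asymptotic is known in every non-marginal direction \cite{GRS,FLLS,FL}. Condition \eqref{old} comes from the theorem on varying measures \cite{BCL} used in the proofs, which applies when the zeros fill the whole interval. Away from the diagonal they need not do so.

The off-diagonal results known to us ask for more than \eqref{DR}. Van Assche \cite{VA} assumes that the recurrence coefficients converge. Szeg\H{o} conditions are imposed by Aptekarev, Denisov and Yattselev \cite{ADY} for Angelesco systems, and by Denisov and Yattselev \cite{DY} for varying weights. Here we remove \eqref{old} and add no assumption on the measures.

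A \emph{ray sequence} with \emph{direction} $\p=(\p_1;\p_2)$ is a sequence $\Lambda$ of ordered multi-indices such that $n_{i,k}\to\infty$ and $n_{i,k}/|\n|\to p_{i,k}$ for all $i,k$. Some $p_{i,k}$ may vanish, in which case the direction is called marginal. Let $r_i$ be the last $k$ with $p_{i,k}>0$, and let
\[
P_j=\sum_{k\ge j}p_{1,k},\qquad P_{-j}=\sum_{k\ge j}p_{2,k},\qquad j\ge0 .
\]
Write $V^\mu(z)=-\int\log|z-x|\,d\mu(x)$. By \cite[Chapter 5]{NS} (see also \cite[Lemma 1]{FLLS}) there are unique positive measures $\mu_j$ of mass $P_j$ on $\wD_j$ and constants $\omega_j$ such that, for $-r_2\le j\le r_1$,
\begin{equation}\label{vec}
W_j:=2V^{\mu_j}-V^{\mu_{j-1}}-V^{\mu_{j+1}}-\omega_j\
\begin{cases}=0&\text{on }S_j:=\supp\mu_j,\\ \ge0&\text{on }\wD_j.\end{cases}
\end{equation}
For other $j$ we have $\mu_j=0$ and $S_j=\emptyset$. The \emph{contact sets} are
\[
C_j=\{x\in E_j:\ W_j(x)=0\},\qquad -r_2\le j\le r_1 .
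\]
We shall see that $S_j$ is a finite union of intervals and that $C_j\setminus S_j$ is finite. We say that $\p$ is \emph{regular} if every $C_j$ is an interval.

Let $\RS$ be the Riemann surface with sheets $\RS_j=\overline\C\setminus(S_j\cup S_{j+1})$, $-r_2-1\le j\le r_1$, where $\RS_{j-1}$ and $\RS_j$ are glued crosswise along $S_j$. It has genus zero exactly when every $S_j$ is an interval. Let $\infty^{(j)}$ be the point at infinity of $\RS_j$. We mark two points $\xi_l^\pm\in\RS$:
\begin{itemize}
\item $\xi_l^+=\infty^{(l_1)}$ if $l_1\le r_1$. Otherwise $\xi_l^+$ is the end of $\wD_{r_1+1}$ nearest to $\Delta_{r_1}$, taken on $\RS_{r_1}$.
\item $\xi_l^-=\infty^{(-l_2-1)}$ if $l_2\le r_2$. Otherwise $\xi_l^-$ is the end of $\wD_{-r_2-1}$ nearest to $\Delta_{-r_2}$, taken on $\RS_{-r_2-1}$.
\end{itemize}
In genus zero, $\psi^{(l)}$ denotes the conformal map of $\RS$ onto $\overline\C$ with pole $\xi^+_l$ and zero $\xi_l^-$, and $\psi_j^{(l)}$ is its branch on $\RS_j$. It is normalized so that the Laurent series of $\psi_0^{(l)}$ at $\infty$ has leading coefficient $1$.

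\begin{thm}\label{main}
Assume \eqref{DR}, and fix $\p$ and $l$. The following are equivalent.
\begin{itemize}
\item[(a)] The direction $\p$ is regular.
\item[(b)] Along every ray sequence with direction $\p$ for which $\n^l$ is ordered, $\A_{\n^l,0}/\A_{\n,0}$ converges locally uniformly in $\C\setminus(\Delta_0\cup\Delta_1)$.
\end{itemize}
When they hold, along every such sequence and for $-r_2-1\le j\le r_1$,
\begin{equation}\label{limit}
\lim_{\n\in\Lambda}\frac{\A_{\n^l,j}}{\A_{\n,j}}=\psi_j^{(l)}\quad\text{locally uniformly in }\C\setminus(E_j\cup E_{j+1}).
\end{equation}
\end{thm}

In \cite{FLLS} it is $a_{\n,m_1}$ that is monic. When $r_1=m_1$, formula \eqref{limit} with $j=m_1$ shows that this only multiplies the limit by a nonzero constant. The next theorem shows that both alternatives in Theorem \ref{main} occur.

\begin{thm}\label{which}
\begin{itemize}
\item[(i)] There is $\varepsilon>0$, depending only on the intervals $\Delta_j$, such that every direction with $p_{i,0}-p_{i,m_i}<\varepsilon$, $i=1,2$, is regular and has $S_j=\wD_j$ for all $j$.
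\item[(ii)] Suppose that all $e_j$ are empty, and that $\Delta_{j-1}$ and $\Delta_{j+1}$ lie on the same side of $\Delta_j$ whenever $-m_2<j<m_1$, $j\ne0$. (The latter is no restriction if $m_1,m_2\le1$.) Then every direction is regular.
\item[(iii)] Consider the type I or type II polynomials of the Nikishin system generated by the Lebesgue measures of $[-3,-2]$, $[-1,1]$ and $[1+\delta,1+2\delta]$, where $\delta=3^{-102}$. The direction $(0.97,\,0.02,\,0.01)$ is not regular.
\end{itemize}
\end{thm}

By (i), the limit found in \cite{FLLS} under \eqref{old} persists in a whole cone around the diagonal. By (iii), ratio asymptotic in all directions is false in general. For non-marginal directions the ordering can also be dropped, with no restriction on $l$.

\begin{thm}\label{any}
Let $\Lambda$ be a sequence of arbitrary multi-indices with $|\n|\to\infty$ and $n_{i,k}/|\n|\to p_{i,k}>0$. Let $\p^*$ be obtained by rearranging $\p_1$ and $\p_2$ decreasingly. Suppose that, for $\p^*$, the zeros of each $W_j$ in $\Delta_j$ form an interval. Fix $l$. Then $\Lambda$ splits into finitely many subsequences, along each of which
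\[
t_\n\,\A_{\n^l,0}/\A_{\n,0}\to\psi_0^{(k)}\quad\text{locally uniformly in }\C\setminus(E_0\cup\Delta_1)
\]
for suitable constants $t_\n$ and some $k=(k_1;k_2)$ with $p^*_{i,k_i}=p_{i,l_i}$. Here $\psi^{(k)}$ corresponds to $\p^*$.
\end{thm}

The hypothesis on $\p^*$ holds in cases (i) and (ii) of Theorem \ref{which}. It is equivalent to regularity when all $e_j$ are empty. We do not treat unordered multi-indices in marginal directions.

Section \ref{orth} recalls what we need from \cite{FLLS}, and Section \ref{zeros} locates the zeros. Section \ref{refl} contains the main tool, an analogue for varying weights of Remling's theorem \cite{Rem} on reflectionless limits. In Section \ref{ratio} we use it to glue the limits of the ratios into one function on $\RS$, in any direction. Theorems \ref{main}, \ref{which} and \ref{any} are proved in the last three sections.

\section{Orthogonality relations and interlacing}\label{orth}

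Changing the sign of some $\sigma_j$ multiplies the forms by signs independent of $\n$, so we take all measures positive. Let $\n$ be ordered with $n_{1,m_1}\ge2$, and put
\[
N_{\n,j}=\sum_{k\ge j}n_{1,k}-1,\qquad N_{\n,-j}=\sum_{k\ge j}n_{2,k},\qquad j\ge0.
\]
The following facts are Propositions 1, 2, 4 and Theorem 3 of \cite{FLLS}, in the numbering of the arXiv version.

We have $\deg a_{\n,k}=n_{1,k}-1$. For $-m_2\le j\le m_1$, the form $\A_{\n,j}$ has exactly $N_{\n,j}$ zeros in $\C\setminus\Delta_{j+1}$. They are simple and lie in $\Delta_j$. Let $Q_{\n,j}$ be the monic polynomial with these zeros, and $Q_{\n,-m_2-1}=Q_{\n,m_1+1}=1$. If $H_{\n,j}=Q_{\n,j+1}\A_{\n,j}/Q_{\n,j}$, then $Q_{\n,j}$ is orthogonal to all lower degrees with respect to $H_{\n,j}d\sigma_j/(Q_{\n,j-1}Q_{\n,j+1})$, and
\[
H_{\n,j-1}(z)=\int\frac{Q_{\n,j}^2(x)}{z-x}\,\frac{H_{\n,j}(x)\,d\sigma_j(x)}{Q_{\n,j-1}(x)Q_{\n,j+1}(x)}.
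\]
If $\n^l$ is also ordered, the zeros of $Q_{\n,j}$ and $Q_{\n^l,j}$ interlace.

We rewrite these relations. Starting from $G_{\n,m_1+1}\equiv1$, define for decreasing $j$
\begin{equation}\label{weight}
w_{\n,j}=\frac{\pm G_{\n,j+1}}{Q_{\n,j-1}Q_{\n,j+1}},\qquad
G_{\n,j}(z)=\frac1{\|Q_{\n,j}\|^2}\int\frac{Q_{\n,j}^2w_{\n,j}\,d\sigma_j}{z-x}.
\end{equation}
The sign makes $w_{\n,j}$ positive on $\Delta_j$, and the norm is that of $L^2(w_{\n,j}\sigma_j)$. Then $Q_{\n,j}$ is the monic orthogonal polynomial for $w_{\n,j}\sigma_j$, and
\begin{equation}\label{factor}
\A_{\n,j}=c_{\n,j}\,G_{\n,j+1}\frac{Q_{\n,j}}{Q_{\n,j+1}},\qquad c_{\n,0}=1,\qquad c_{\n,j-1}=\pm c_{\n,j}\|Q_{\n,j}\|^2,
\end{equation}
where $c_{\n,j}$ is the leading coefficient of $\A_{\n,j}$ at $\infty$. Note that $d_j:=N_{\n^l,j}-N_{\n,j}$ equals $1$ for $-l_2\le j\le l_1$ and $0$ otherwise.

\begin{lem}\label{bounds}
The functions $G_{\n,j}^{\pm1}$ are locally bounded in $\C\setminus\Delta_j$, uniformly in $\n$. The functions $(Q_{\n^l,j}/Q_{\n,j})^{\pm1}$ are uniformly bounded on every compact set which stays at a positive distance from their zeros and poles.
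\end{lem}

\begin{proof}
The function $G_{\n,j}$ is the Cauchy transform of a probability measure on $\Delta_j$, which gives the first claim. By interlacing, $\log|Q_{\n^l,j}(z)/Q_{\n,j}(z)|$ is an alternating sum of values of $\log|z-x|$ at increasing points $x$. This function of $x$ is monotone on each side of $\Re z$, so the sum is at most four times its largest term in absolute value.
\end{proof}

\section{Asymptotic distribution of zeros}\label{zeros}

We begin with one measure $\sigma$ satisfying \eqref{DR}, with corresponding sets $E$, $\wD$, $e$, $\Delta$. Let $U$ be a convex open neighborhood of $\Delta$, symmetric about $\R$. Let $n\to\infty$ through some sequence, and let
\[
\rho_n=w_n\sigma,\qquad w_n=e^{-n\phi_n},\qquad N=N(n)\to\infty,\qquad N/n\to P\ge0 .
\]
The $\phi_n$ are holomorphic in $U$, real on $U\cap\R$, and converge locally uniformly to $\phi$. Denote by $q_k$ the orthonormal polynomials of $\rho_n$, and put
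\[
\tau_n=q_N^2\rho_n,\qquad G_n=\wh\tau_n .
\]
If $P>0$, let $\mu$ be the equilibrium measure of mass $P$ on $\wD$ in the field $\phi$ (see \cite[Theorem I.1.3]{ST}). Thus
\[
W:=2V^\mu+\Re\phi-\omega
\]
vanishes on $S=\supp\mu$ and is nonnegative on $\wD$. If $P=0$, put $\mu=0$ and $\omega=\min_{\wD}\phi$. In both cases let
\[
C=\{x\in E:W(x)=0\},\qquad K=\{x\in E:W(x)\le0\}.
\]
The first lemma is known \cite{DKM}; we include the short argument.

\begin{lem}\label{struct}
Let $P>0$. Then $S$ is a finite union of nondegenerate intervals, $\mu$ is absolutely continuous, $V^\mu$ is continuous, and $W$ has finitely many zeros in $\Delta\setminus S$. There is an open set $S^\circ\subset S$, with $S\setminus S^\circ$ finite, such that for every compact interval $I\subset S^\circ$ and some $c>0$
\begin{equation}\label{bulk}
W(x+iy)\le-c|y|,\qquad x\in I,\quad |y|\text{ small}.
\end{equation}
\end{lem}

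\begin{proof}
The weighted energy of $\mu$ is stationary under $x\mapsto x+t\chi(x)$ when $\chi$ is smooth and vanishes at the ends of $\wD$. Hence
\[
\iint\frac{\chi(x)-\chi(y)}{x-y}\,d\mu(x)\,d\mu(y)=\int\phi'\chi\,d\mu .
\]
Let $R$ be the monic quadratic vanishing at these ends, and take $\chi(x)=R(x)/(z-x)$. For $Y=2\wh\mu-\phi'$ we get
\[
R\,Y^2=R\,\phi'^2+4P^2-4\int\frac{(R\phi')(z)-(R\phi')(x)}{z-x}\,d\mu(x).
\]
So $Y^2$ extends to a function $D$ meromorphic in $U$, with at most simple poles at the ends of $\wD$. Since $\mu\neq0$, we have $D\not\equiv0$, and $D$ has finitely many zeros in $\Delta$. Stieltjes inversion gives $d\mu=(2\pi)^{-1}\sqrt{-D}\,dx$ on $S^\circ=\{x\in\operatorname{int}\wD:D(x)<0\}$, and no mass elsewhere. Finally, $W'=-Y$ on $\Delta\setminus S$, and $\partial_yW(x+i0)=-2\pi\mu'(x)<0$ on $S^\circ$. The remaining claims follow.
\end{proof}

The next lemma is a version of a theorem of Gonchar and Rakhmanov \cite{GR}.

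\begin{lem}\label{weak}
Let $Q=q_N\|Q\|$ be monic. The zero counting measure of $Q$, divided by $n$, tends weakly to $\mu$, and $\|Q\|^{2/n}\to e^{-\omega}$. Consequently, if $T$ is $q_N$ with a bounded number of linear factors removed, then
\begin{equation}\label{upper}
n^{-1}\log|T^2w_n|\le-W+o(1)\quad\text{uniformly on }\Delta .
\end{equation}
Equality holds in \eqref{upper} in Lebesgue measure on $\Delta$, and uniformly on compact subsets of $U$ at a positive distance from the zeros of $T$.
\end{lem}

\begin{proof}
Given $\varepsilon>0$, we have $W\ge-\varepsilon$ on $E$ except at finitely many points. Compare $Q$ with monic polynomials of degree $N$ which vanish at these points and have limiting zero distribution $\mu$. The principle of descent and the continuity of $V^\mu$ give $\limsup\|Q\|^{2/n}\le e^{-\omega}$.

Pass to a subsequence along which the measures in the statement tend to some $\nu$. Then $n^{-1}\log|Q|\to-V^\nu$ in $L^1(\Delta,dx)$. Subsets of $\wD$ whose length is bounded below have $\sigma$-measure bounded below, by \eqref{DR}. Therefore
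\[
\liminf n^{-1}\log\|Q\|^2\ge-\operatorname*{ess\,inf}_{\wD}\,(2V^\nu+\phi).
\]
Thus $2V^\nu+\phi\ge\omega$ a.e.\ on $\wD$. If $P>0$, this gives $V^\nu\ge V^\mu$ $\mu$-a.e., hence everywhere by the principle of domination \cite[Theorem II.3.2]{ST}. The difference is harmonic off $\Delta$ and vanishes at $\infty$, so $\nu=\mu$. This is trivial if $P=0$. The displayed inequality now gives the limit of the norms. The other assertions follow from these two limits and the principle of descent.
\end{proof}

\begin{lem}\label{local}
Suppose that $\tau_n\to\tau$ along a subsequence, and let $G=\wh\tau$. Then $\supp\tau\subset C$, and along this subsequence the following hold.
\begin{itemize}
\item[(i)] Every $y\in K\setminus C$ is a limit of zeros of $q_N$.
\item[(ii)] Let $y\in\R\setminus C$ and $G(y)\ne0$. Then a small disc about $y$ eventually contains exactly one zero of $q_N$ if $y\in K$, and none if $y\notin K$.
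\end{itemize}
\end{lem}

\begin{proof}
By \eqref{upper}, $\tau$ has no mass where $W>0$. Let $y\in K\setminus C$. Then $y$ is an isolated point of $E$. Take a closed disc about $y$ which meets $E$ only at $y$. It contains at most two zeros of $q_N$, because the closure of a gap of $E$ contains at most one. Let $T$ be $q_N$ with these zeros removed. By Lemma \ref{weak}, $(T^2w_n)(y)\to\infty$. As $\tau_n(\{y\})\le1$, eventually $T\ne q_N$, which proves (i).

Hence $\int q_NT\,d\rho_n=0$. Since $|T|\le\text{const}\,|q_N|$ on $E\setminus\{y\}$, it follows that $(q_NTw_n)(y)$ is bounded. So $(q_N^2w_n)(y)\to0$, and $\supp\tau\subset C$.

To prove (ii), first let $y\notin K$, and suppose that zeros $x_n$ tend to $y$. Then $\int(x-x_n)^{-1}q_N^2\,d\rho_n=0$. By \eqref{upper}, the part of this integral near $y$ tends to zero, so $G(y)=0$. Next let $y\in K$, and suppose that two zeros $x_n,x_n'$ tend to $y$. Then
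\[
\int\frac{(x-y)\,q_N^2}{(x-x_n)(x-x_n')}\,d\rho_n=0 .
\]
The point $y$ contributes nothing to this integral, and again $G(y)=0$.
\end{proof}

We return to the Nikishin systems. Fix convex symmetric neighborhoods $U_j$ of $\Delta_j$ whose closures do not meet $\Delta_{j\pm1}$. The following extends \cite[Theorem 4]{FLLS} to marginal directions, under \eqref{DR}.

\begin{prop}\label{distr}
Along a ray sequence, the zero counting measure of $Q_{\n,j}$, divided by $|\n|$, tends to $\mu_j$. The weights $w_{\n,j}$ fit the setting above, with $n=|\n|$, $N=N_{\n,j}$, $U=U_j$ and $\Re\phi=-V^{\mu_{j-1}}-V^{\mu_{j+1}}$.
\end{prop}

\begin{proof}
Take a subsequence along which these measures have limits $\nu_j$. By \eqref{weight} and Lemma \ref{bounds}, the setting applies with $\Re\phi=-V^{\nu_{j-1}}-V^{\nu_{j+1}}$. By Lemma \ref{weak} the $\nu_j$ solve \eqref{vec}, so $\nu_j=\mu_j$.
\end{proof}

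We refer to this application of the scalar results as \emph{level $j$}, and write $K_j$ for the corresponding set $K$.

\begin{lem}\label{harnack}
There is $\kappa>0$, depending only on the intervals $\Delta_j$, with the following property. Let $-r_2\le j\le r_1$ and $M=P_{j-1}+P_{j+1}$. If $M-2P_j<\kappa M$, then $S_j=\wD_j$ and $W_j<0$ on $\Delta_j\setminus\wD_j$. If $M=2P_j$, then also $\omega_j>0$.
\end{lem}

\begin{proof}
By Harnack's inequality we can choose $\kappa$ so that $f\ge\kappa f(\infty)$ on $\Delta_{j\pm1}$ for every positive harmonic $f$ in $\overline\C\setminus\Delta_j$. Let $\lambda=\mu_{j-1}+\mu_{j+1}$. Applying this to harmonic measure, we see that the balayage of $\lambda$ onto $\wD_j$ is at least $\kappa M$ times the arcsine distribution. Subtracting $M-2P_j$ times that distribution leaves a positive measure with support $\wD_j$. It satisfies the equilibrium condition for $2\mu_j$, so it equals $2\mu_j$. If $g$ is the Green function of $\overline\C\setminus\wD_j$, we obtain
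\[
W_j(z)=(M-2P_j)\,g(z,\infty)-\int g(z,t)\,d\lambda(t).
\]
For $z\in\Delta_j\setminus\wD_j$ this is at most $(M-2P_j-\kappa M)g(z,\infty)<0$. If $M=2P_j$, then $\omega_j=-W_j(\infty)>0$.
\end{proof}

Observe that $M-2P_j$ is negative for $j=0$. It equals $p_{1,j-1}-p_{1,j}$ for $j>0$, and $p_{2,|j|-1}-p_{2,|j|}$ for $j<0$.

\section{Reflectionless limits for varying weights}\label{refl}

We keep the scalar setting, with $P>0$. The first step is an $L^2$ statement in the spirit of Totik's theorems on weighted approximation \cite{Tot}.

\begin{lem}\label{approx}
If $f\in L^2(\sigma)$ vanishes outside $S^\circ$, there are polynomials $\Pi_n$ with $\deg\Pi_n<N$ such that $\Pi_nw_n^{1/2}\to f$ in $L^2(\sigma)$.
\end{lem}

\begin{proof}
The functions which can be so approximated form a closed subspace. We may therefore assume that $f$ is continuous and supported in $[x_0,x_1]$, where $I=[x_0-2\eta,x_1+2\eta]\subset S^\circ$. Choose $\delta<\eta$ so that \eqref{bulk} holds for $|y|\le\delta$, and choose $0<\varepsilon<c/(2\delta)$. The entire functions
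\[
f_n(z)=\sqrt{\varepsilon n/\pi}\int f(t)\,e^{-\varepsilon n(z-t)^2}dt
\]
tend to $f$ uniformly on $\R$, and
\[
|f_n(x+iy)|\le\text{const}\,\sqrt n\,\exp\big(\varepsilon n\,(y^2-\operatorname{dist}(x,[x_0,x_1])^2)\big).
\]
By Lemma \ref{weak} and Chebyshev's inequality, there are points $y_n\in[x_0-2\eta,x_0-\eta]$ and $y_n'\in[x_1+\eta,x_1+2\eta]$ such that
\begin{equation}\label{cross}
n^{-1}\log(q_N^2w_n)(y)\to0,\qquad\int|x-y|^{-1/2}d\tau_n(x)=O(1),\qquad y=y_n,\ y_n'.
\end{equation}
In particular these points are not atoms of $\sigma$. Let $\Gamma_n$ be the boundary of the rectangle $[y_n,y_n']\times[-\delta,\delta]$.

On the horizontal sides of $\Gamma_n$ we have $|q_N^2w_n|\ge e^{n(c\delta-o(1))}$. On the vertical sides $|q_N^2w_n|\ge e^{-o(n)}$. Away from $\R$ this follows from Lemma \ref{weak} and \eqref{bulk}. Near $\R$ it follows from \eqref{cross}, the inequality $|q_N(x+iy)|\ge|q_N(x)|$, and the equicontinuity of the $\phi_n$. So $F_n=f_nw_n^{-1/2}$ satisfies $|F_n/q_N|\le e^{-\gamma n}$ on $\Gamma_n$, for some $\gamma>0$ and all large $n$. Put
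\[
\Pi_n(z)=\frac1{2\pi i}\oint_{\Gamma_n}\frac{q_N(\zeta)-q_N(z)}{\zeta-z}\,\frac{F_n(\zeta)}{q_N(\zeta)}\,d\zeta .
\]
This is a polynomial of degree less than $N$. By Cauchy's formula, for $x\in\Delta\setminus\{y_n,y_n'\}$,
\[
\big|\Pi_n(x)-F_n(x){\bf 1}_{(y_n,y_n')}(x)\big|\le\text{const}\,e^{-\gamma n}|q_N(x)|\big(|x-y_n|^{-1/4}+|x-y_n'|^{-1/4}\big).
\]
By \eqref{cross}, the right side tends to zero in $L^2(\rho_n)$. Since $f_n{\bf 1}_{(y_n,y_n')}\to f$ uniformly, the lemma follows.
\end{proof}

Let $h_k(z)=\int q_k(x)(z-x)^{-1}d\rho_n(x)$, and set
\[
u_n=q_{N+1}/q_N,\qquad v_n=h_{N+1}/h_N,\qquad a_n=\int xq_Nq_{N+1}\,d\rho_n,\qquad b_n=\int xq_N^2\,d\rho_n .
\]
We recall some classical identities. We have $a_n(q_{N+1}h_N-q_Nh_{N+1})=1$. The measures $q_N^2\rho_n$, $q_Nq_{N+1}\rho_n$ and $q_{N+1}^2\rho_n$ have Cauchy transforms $G_n=q_Nh_N$, $v_nG_n$ and $u_nv_nG_n$. Also
\begin{equation}\label{uv}
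a_nu_n=z-b_n-\wh\nu_n^-,\qquad a_nv_n=\wh\nu_n^+,\qquad a_n(u_n-v_n)=1/G_n,
\end{equation}
where the $\nu_n^\pm$ are positive measures on $\Delta$ of bounded mass, and $\nu_n^+$ has mass $a_n^2$.

\begin{thm}\label{scalar}
We have $\liminf a_n>0$. Every subsequence has a further subsequence along which $a_n,b_n,\tau_n,G_n,u_n,v_n$ have limits $a,b,\tau,G,u,v$, the last three locally uniformly in $\C\setminus\Delta$. Then $u$ and $v$ are the two branches of a meromorphic function on the surface made of two copies of $\C\setminus S$ glued crosswise along $S$. Its poles are simple, and their number is at most the number of gaps of $C$.

If $S=[s_-,s_+]$ and $\supp\tau\subset S$, in particular if $C$ is an interval, then this function has no poles and
\[
G(z)=\frac1{\sqrt{(z-s_-)(z-s_+)}},\qquad a=\frac{s_+-s_-}4,\qquad b=\frac{s_++s_-}2 .
\]
\end{thm}

\begin{proof}
\emph{Step 1.} Fix $\zeta$ with $\Im\zeta>0$, and let $F_\zeta=q_{N+1}-\zeta q_N$. For real polynomials $\Pi$ of degree at most $N$ there is the known identity (compare \cite{Car})
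\begin{equation}\label{carmona}
\int\Pi^2d\rho_n=\frac{\Im\zeta}{\pi a_n}\int_\R\frac{\Pi^2}{|F_\zeta|^2}\,dx .
\end{equation}
Indeed, let $k_N=\sum_{k\le N}q_k^2$. For real $t$, Gauss quadrature expresses the left side as the sum of $\Pi^2/k_N$ over the solutions of $u_n(x)=t$. Average this against $\pi^{-1}\Im\zeta\,|t-\zeta|^{-2}dt$, and use $u_n'=k_N/(a_nq_N^2)$.

We combine \eqref{carmona} with the Cauchy--Schwarz inequality, much as in the proof of Rakhmanov's theorem in \cite{MNT}. Let $g$ be real and continuous, and $J=\int_Sg^2dx$. Put $f=g/\sqrt{\sigma'}$ on $S^\circ$, except on a Lebesgue null set carrying the singular part of $\sigma$, and put $f=0$ elsewhere. Then $\int f^2d\sigma=J$. For the polynomials of Lemma \ref{approx}, we have $\int\Pi_n^2d\rho_n\to J$ and
\[
J+o(1)=\int_S\Pi_n\,g\sqrt{w_n\sigma'}\,dx\le\Big(\int_\R\frac{\Pi_n^2}{|F_\zeta|^2}dx\Big)^{1/2}\Big(\int g^2|F_\zeta|^2d\rho_n\Big)^{1/2}.
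\]
Hence
\begin{equation}\label{key}
\frac{\Im\zeta}\pi\int_Sg^2dx\le\liminf a_n\int g^2|F_\zeta|^2d\rho_n .
\end{equation}
With $g=1$ and $\zeta=i$ this gives $\liminf a_n>0$. By \eqref{uv}, subsequential limits exist. We take one along which also $\nu_n^\pm\to\nu^\pm$.

\emph{Step 2.} The measures $a_n|F_\zeta|^2\rho_n$ tend to a measure with Cauchy transform $(uv-2v\Re\zeta+|\zeta|^2)/(u-v)$. By \eqref{key}, its density is at least $\Im\zeta/\pi$ a.e.\ on $S$. In this step $u,v$ stand for the boundary values from above. For almost every $x\in S$ they are finite and distinct, with $\Im u\ge0\ge\Im v$. Computing the density, we find
\[
\Phi(\zeta):=|v-\zeta|^2\Im u-|u-\zeta|^2\Im v-|u-v|^2\Im\zeta\ge0 .
\]
For almost every $x$ this holds on a countable dense set of $\zeta$, hence whenever $\Im\zeta>0$.

If $\Im u=0$, then $\Phi(u+it)<0$ for small $t>0$. So $\Im u>0$. Since $\Phi(u)=0$, the gradient of $\Phi$ vanishes at $u$, that is, $2(u-v)\Im u=i|u-v|^2$. It follows that
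\begin{equation}\label{reflless}
v(x+i0)=\overline{u(x+i0)}\qquad\text{for a.e. }x\in S .
\end{equation}

\emph{Step 3.} The rest follows the usual description of reflectionless Jacobi matrices (see \cite{SY,Rem}). By Lemma \ref{local}, $\supp\tau\subset C$. By \eqref{uv} and \eqref{reflless}, $\arg G(x+i0)=-\pi/2$ a.e.\ on $S$. In each gap of $C$ the function $G$ is real and decreasing. The exponential representation of $G$ in terms of its argument therefore gives
\begin{equation}\label{G}
G(z)=\frac{\prod_i(z-y_i)}{\sqrt{R_S(z)}\,\prod_{x\in C\setminus S}(z-x)} .
\end{equation}
Here $R_S$ is the monic polynomial whose zeros are the endpoints of $S$, and there is one $y_i$ in the closure of each gap of $C$.

Since $1/G=z-b-\wh\nu^--\wh\nu^+$, the measure $\nu^-+\nu^+$ consists of a density on $S$ and of atoms at the zeros of $G$ outside $S$. By \eqref{reflless}, $\nu^-$ and $\nu^+$ have the same density. So $u+v$ is rational, with at most simple poles at these zeros, while $u-v=1/(aG)$ changes sign across $S$. This proves that $u$ and $v$ are the branches of one meromorphic function, whose poles are simple and lie over the $y_i$.

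It remains to count the poles. The function $uvG$ is holomorphic off $C$, by Lemma \ref{local} applied to $q_{N+1}$. So only one branch can have a pole at a point $y_i\notin C$. If $y_i$ is an endpoint of $S$, there is only one point over it. Finally, $G$ vanishes at a point of $C\setminus S$ only if two of the $y_i$ coincide with it. Thus there are at most as many poles as gaps.

If $S$ is an interval containing $\supp\tau$, then \eqref{G} holds with $S$ in place of $C$, so $G=R_S^{-1/2}$. Then $\nu^+=\nu^-$, there are no poles, and the expansion of $1/G$ at $\infty$ gives $a$ and $b$.
\end{proof}

\section{Ratio asymptotic}\label{ratio}

Fix a ray sequence with direction $\p$, regular or not, for which $\n^l$ is ordered.

\begin{lem}\label{glue}
Let $\n'$ be $\n^l$ or $(\n^l)^l$, and suppose that it is ordered. For $-r_2-1\le j\le r_1$, the functions $X_{\n,j}=\A_{\n',j}/\A_{\n,j}$ and their reciprocals are locally uniformly bounded in $\C\setminus(\Delta_j\cup\Delta_{j+1})$.

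Let $-r_2\le j\le r_1$. Suppose that along a subsequence $X_{\n,j}\to\chi_j$ and $X_{\n,j-1}\to\chi_{j-1}$, and that the limits of Theorem \ref{scalar} exist at level $j$. Then there are functions $\alpha,\beta$ holomorphic in $U_j$ such that
\begin{equation}\label{ab}
\chi_j=\alpha+\beta u,\qquad\chi_{j-1}=\alpha+\beta v\qquad\text{in }U_j\setminus\Delta_j .
\end{equation}
\end{lem}

\begin{proof}
We work at a level $j$ with $-r_2\le j\le r_1$, and write $w=w_{\n,j}$. By \eqref{weight} and \eqref{factor},
\begin{equation}\label{pair}
(\A_{\n,j},\A_{\n,j-1})=\Theta\cdot(wq_N,h_N),
\end{equation}
where $\Theta$, a constant multiple of $Q_{\n,j-1}$, has no zeros in $U_j$. Each pair $(wq_k,h_k)$ has the form $(f,\wh\sigma_jf+g)$ with $f,g$ holomorphic in $U_j$. By \eqref{pair} for $\n'$, so does $(\A_{\n',j},\A_{\n',j-1})$. The determinant of two pairs of this form is holomorphic in $U_j$. For $(wq_{N+1},h_{N+1})$ and $(wq_N,h_N)$ it equals $w/a_n$, which has no zeros. Cramer's rule thus gives $\alpha_\n,\beta_\n$ holomorphic in $U_j$ with
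\[
(\A_{\n',j},\A_{\n',j-1})=\Theta\,\big[\alpha_\n(wq_N,h_N)+\beta_\n(wq_{N+1},h_{N+1})\big].
\]
Dividing by \eqref{pair} and using \eqref{uv}, we get
\[
X_{\n,j}=\alpha_\n+\beta_\n u_n,\qquad X_{\n,j-1}=\alpha_\n+\beta_\n v_n,\qquad\beta_\n=a_nG_n(X_{\n,j}-X_{\n,j-1}).
\]

By \eqref{factor} and Lemma \ref{bounds}, $X_{\n,j}$ is the constant $t_{\n,j}=c_{\n',j}/c_{\n,j}$ times a function which is locally bounded above and below. Divide the last three equations by $\max(|t_{\n,j}|,|t_{\n,j-1}|)$. The rescaled $\alpha_\n,\beta_\n$ are locally bounded in $U_j\setminus\Delta_j$, hence in $U_j$ by the maximum principle. So every limit of the two rescaled ratios has the form \eqref{ab}. By Theorem \ref{scalar}, these two limits are branches of one meromorphic function on a connected surface.

If $t_{\n,j}/t_{\n,j-1}$ tended to $0$ or $\infty$ along a subsequence, exactly one branch would vanish identically, which is impossible. Since $t_{\n,0}=1$, all the $t_{\n,j}$ in question are bounded above and below. Both assertions follow.
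\end{proof}

\begin{thm}\label{limits}
Every subsequence has a further subsequence along which
\[
\A_{\n^l,j}/\A_{\n,j}\to\psi_j\quad\text{locally uniformly in }\C\setminus(\Delta_j\cup\Delta_{j+1}),\qquad-r_2-1\le j\le r_1,
\]
where the $\psi_j$ are the branches of a meromorphic function $\psi$ on $\RS$. This function has a simple pole at $\xi_l^+$ and a simple zero at $\xi_l^-$. Its other poles are among those of the functions $(u,v)$ of Theorem \ref{scalar} at the levels $-r_2,\dots,r_1$. They are simple, and their number is at most the total number of gaps of the sets $C_j$. If there are no other poles, then $\psi=\psi^{(l)}$.
\end{thm}

\begin{proof}
By Lemma \ref{glue} we can choose the subsequence so that all the limits exist. Each $\psi_j$ is holomorphic and zero-free in $\C\setminus(\Delta_j\cup\Delta_{j+1})$. For $-r_2\le j\le r_1$, formula \eqref{ab} continues $\psi_j$ and $\psi_{j-1}$ meromorphically to $U_j\setminus S_j$ and glues them along $S_j$. The only possible poles there are those of $(u,v)$.

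In marginal directions we must also examine the level $j=r_1+1$ (if $r_1<m_1$) and the level $j=-r_2-1$ (if $r_2<m_2$). There $P=0$, and $\phi$ increases strictly on $\Delta_j$ with the distance from the neighboring interval which carries mass. So $C=\{c\}$, where $c$ is the endpoint used to define $\xi_l^\pm$. By Lemma \ref{local}, both $G_{\n,j}$ and $G_{\n^l,j}$ tend to $1/(z-c)$.

By the same lemma, outside a small interval about $c$ the zeros of both $Q_{\n,j}$ and $Q_{\n^l,j}$ converge, one to each of the finitely many points of $K_j$ lying there. The zeros inside the interval interlace, and their numbers differ by $d_j$. Letting the interval shrink, we get
\[
Q_{\n^l,j}/Q_{\n,j}\to(z-c)^{d_j}\quad\text{in }\C\setminus\Delta_j .
\]
Now use \eqref{factor}. Near $\Delta_j$, and up to a holomorphic zero-free factor, $\psi_{r_1}$ equals $(z-c)^{-d_j}$ in the first case, and $\psi_{-r_2-1}$ equals $(z-c)^{d_j}$ in the second.

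Finally, \eqref{factor} shows that $z^{d_{j+1}-d_j}\A_{\n^l,j}/\A_{\n,j}$ is holomorphic and zero-free in a fixed neighborhood of $\infty$, and equals $1$ at $\infty$ when $j=0$. The same is then true of the limit. The exponent $d_j-d_{j+1}$ is $1$ for $j=l_1$, is $-1$ for $j=-l_2-1$, and is $0$ otherwise. This accounts for $\xi_l^\pm$ and for the normalization. If $\xi^+_l$ is the only pole, then $\psi$ has degree one and equals $\psi^{(l)}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Sufficiency}
Let $\p$ be regular. Then $C_j=S_j$ has no gaps, so every limit in Theorem \ref{limits} is $\psi^{(l)}$. This proves \eqref{limit} off $\Delta_j\cup\Delta_{j+1}$.

At each level involved, $G_{\n,j}$ converges locally uniformly off $E_j$ to a function without zeros. By Lemma \ref{local}, the zeros of $Q_{\n,j}$ accumulate only on $E_j$. The same holds for $\n^l$. By \eqref{factor} and Lemma \ref{bounds}, the ratios are eventually bounded on each compact subset of $\C\setminus(E_j\cup E_{j+1})$. Vitali's theorem gives \eqref{limit}.

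\subsection*{Necessity}
Assume (b). Call a ray sequence \emph{separated} if $n_{i,k}-n_{i,k+1}\to\infty$ for all $i$ and all $k<m_i$. Every direction has separated sequences, and bounded shifts of them are again separated. Until Step 4 all sequences have direction $\p$.

\emph{Step 1: each $S_j$ is an interval.} Merging two sequences shows that the limit in (b) does not depend on the sequence. As $\RS$ is connected, the function $\psi$ of Theorem \ref{limits} is always the same. Along a separated sequence, $\A_{(\n^l)^l,j}/\A_{\n,j}$ therefore tends to $\psi_j^2$. By Lemma \ref{glue} and Theorem \ref{scalar}, $\psi^2$ has at most simple poles at the points of $\RS_{j-1}\cup\RS_j$ over $U_j$, for $-r_2\le j\le r_1$. So $\psi$ has no poles there. Hence $\psi=\psi^{(l)}$ and $\RS$ has genus zero.

\emph{Step 2: the limits along separated sequences.} By \eqref{ab} and \eqref{uv}, every limit $G$ at level $j$ satisfies $(\psi_j-\psi_{j-1})G=\beta/a$. Since $\psi$ is injective, $\psi_j\ne\psi_{j-1}$ in $U_j\setminus S_j$. So $G$ has no poles off $S_j$, that is, $\supp\tau\subset S_j$.

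By Theorem \ref{scalar}, along every separated sequence $G_{\n,j}\to G_j:=R_{S_j}^{-1/2}$, and the functions $(u,v)$ have no poles. By Lemma \ref{local}, the zeros of $Q_{\n,j}$ accumulate only on $K_j$. By Theorem \ref{limits}, $\A_{\n^k,j}/\A_{\n,j}\to\psi_j^{(k)}$ for \emph{every} $k=(k_1;k_2)$.

\emph{Step 3: a shift which changes $W_j$.} Suppose that $x_0\in C_j\setminus S_j$. We seek a contradiction. By Lemma \ref{harnack}, $j\ne0$ and $p_{i,|j|-1}>p_{i,|j|}$, where $i=1$ if $j>0$ and $i=2$ if $j<0$. Let $\s$ be the vector whose $i$-th part is
\[
\sum_{0\le k'<|j|\le k\le r_i}(\e_k-\e_{k'})
\]
and whose other part is zero. For small $|t|$, the vector $\p+t\s$ is a direction with the same $r_1,r_2$.

A shift by $\e_k-\e_{k'}$ is one step forward followed by one step back. By Step 2, along separated sequences the ratios $\A_{\n+\s,\cdot}/\A_{\n,\cdot}$ therefore tend to the branches of a function $\Psi$. This function is a product of factors $\chi=\psi^{(k;0)}/\psi^{(k';0)}$ if $j>0$, and $\chi=\psi^{(0;k)}/\psi^{(0;k')}$ if $j<0$. Each $\chi$ has degree one. Its zero is the point at infinity of a sheet of index less than $j$, and its pole is that of a sheet of index at least $j$.

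Each $\chi$ commutes with conjugation, so it maps the set $\Gamma$ of real points of $\RS$ homeomorphically onto $\overline\R$. The two branch points over the ends of $S_j$ cut the circle $\Gamma$ into two arcs. One lies in the sheets of index less than $j$, and the other in the remaining sheets. Go from $x_0$ on $\RS_{j-1}$ to the nearest end of $S_j$, and return to $x_0$ on $\RS_j$. This path avoids the points at infinity, and it runs along $\Gamma$ from the zero of $\chi$ towards its pole. So $|\chi|$ increases along it, and
\[
|\Psi_j(x_0)|>|\Psi_{j-1}(x_0)| .
\]
Choose $\delta>0$ and a closed disc $D\subset U_j\setminus S_j$ centered at $x_0$ such that $|\Psi_j/\Psi_{j-1}|\ge e^{2\delta}$ on $D$ and $\partial D\cap K_j=\emptyset$. This is possible because $K_j\setminus S_j$ is countable. If $x_0\in e_j$, we also require $D\cap E_j=\{x_0\}$.

By \eqref{pair}, the function $T_\n:=q_N^2w_{\n,j}$, holomorphic in $U_j$, equals $G_{\n,j}\A_{\n,j}/\A_{\n,j-1}$. So along separated sequences
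\begin{equation}\label{T}
T_{\n+\s}/T_\n\to\Psi_j/\Psi_{j-1}
\end{equation}
in $U_j\setminus\Delta_j$. By \eqref{weight}, Lemma \ref{bounds} and Step 2, the left side is a constant times a function which is locally bounded above and below in $U_j\setminus K_j$. Hence \eqref{T} holds uniformly on $\partial D$.

\emph{Step 4: the contradiction.} Fix a separated sequence $\Lambda$ with direction $\p$. There is a small $t>0$ such that, for all large $\n\in\Lambda$ and all $\m=\n+k\s$ with $k\in\Z$, $|k|\le t|\n|$, the following hold on $\partial D$:
\begin{itemize}
\item $T_\m$ has no zeros, and $T_{\m+\s}/T_\m$ is so close to $\Psi_j/\Psi_{j-1}$ that its modulus is at least $e^\delta$ and its winding number is zero;
\item if $x_0\in e_j$, then $|G_{\m,j}/G_j-1|\le1/2$.
\end{itemize}
Otherwise we could pick violating multi-indices with $k/|\n|\to0$. They would form a separated sequence with direction $\p$, contrary to Step 2 and \eqref{T}.

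By the argument principle, the number $Z_\n$ of zeros of $Q_{\m,j}$ in $D$ does not depend on $k$. By Proposition \ref{distr}, $Z_\n=o(|\n|)$. Consider the ray sequences $\Lambda^\pm=\{\n\pm\lfloor t|\n|\rfloor\s\}$, with directions $\p\pm t\s$, and the corresponding functions $W_j^\pm$. Their measures $\mu_j^\pm$ have no mass inside $D$, so the $W_j^\pm$ are harmonic there. Multiplying the inequalities $|T_{\m+\s}/T_\m|\ge e^\delta$ and using Lemma \ref{weak}, we get
\[
W_j^+\le W_j-t\delta,\qquad W_j^-\ge W_j+t\delta
\]
on $\partial D\setminus\R$, hence on $D$. So $W_j^+(x_0)<0<W_j^-(x_0)$.

The first inequality excludes $x_0\in\wD_j$. Thus $x_0\in e_j$, and Lemma \ref{local}(i) for $\Lambda^+$ gives $Z_\n\ge1$ for large $\n$. For $\Lambda^-$, on the other hand, $D$ does not meet $K$. Every limit $G$ is then holomorphic on $D$, and it has no zeros there because $|G/G_j-1|\le1/2$. Lemma \ref{local}(ii) gives $Z_\n=0$ for large $\n$. This contradiction shows that $C_j=S_j$, and (a) follows. \qed

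\section{Proof of Theorem \ref{which}}

Part (i) follows from Lemma \ref{harnack} and the observation after it.

In (ii), the level $j=0$ is covered by Lemma \ref{harnack}. For $j\ne0$ we may assume, after a translation and a reflection, that $\Delta_j\subset(0,\infty)$ and that $\mu_{j\pm1}$ are carried by $(-\infty,0)$. For $y>0$, the functions $-\log|e^s-y|$ and $\log(e^s+y)$ are strictly convex in $s$ where they are finite. So $W_j(e^s)$ is strictly convex off $\log S_j$. In a gap of $C_j$ we would then have $W_j<0$, contrary to \eqref{vec}.

In (iii) the two types lead to the same equilibrium problem, so we index the intervals by $0,1,2$. The masses are $P_0=1$, $P_1=0.03$ and $P_2=0.01$. Suppose that $S_1$ is an interval $[x_0,x_1]$.

If $x_0>-1$, then
\[
W_1(x_0)-W_1(-1)=\int\log\frac{y+1}{y-x_0}\,d(2\mu_1-\mu_2)(y)+V^{\mu_0}(-1)-V^{\mu_0}(x_0)>0,
\]
because the integrand is positive and decreasing and $P_2<2P_1$. This contradicts \eqref{vec}, so $x_0=-1$. If $x_1\le1/2$, then $V^{\mu_1}(1)\le V^{\mu_1}(x_1)$, and
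\[
W_1(1)-W_1(x_1)\le\log3-P_2\log\frac1{4\delta}<0,
\]
which is again impossible. Hence $W_1=0$ on $[-1,1/2]$.

Let $\lambda$ be the arcsine distribution of $[-1,-1/2]$ minus that of $[0,1/2]$. Then $V^\lambda$ is the difference of the Green functions of these two intervals, so $|V^\lambda|\le\log(5+\sqrt{24})<\log10$ everywhere. From $\int W_1\,d\lambda=0$ we obtain
\[
\log\tfrac65\le V^{\mu_0}(-\tfrac12)-V^{\mu_0}(0)\le\int V^{\mu_0}d\lambda=\int V^\lambda\,d(2\mu_1-\mu_2)\le0.07\log10 .
\]
The left side exceeds $0.18$ and the right side is less than $0.17$. So $S_1$ is disconnected, and the direction is not regular. \qed

\section{Application to unordered multi-indices}

We now prove Theorem \ref{any}. This is the only place where we use the reduction of Fidalgo and L\'opez Lagomasino \cite{FL}, in the following form.

By \cite[Theorems 1.1 and 1.2]{FL}, the functions $\wh s^{\,i}_{1,k}$, $0\le k\le m_i$, are linearly independent over the polynomials, and $\A_{\n,0}$ is unique up to a factor for every $\n$. By \cite[Theorem 1.3]{FL}, for every $\n_i$ we have
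\[
\mathcal L^i(\n_i)=f_i\,\widetilde{\mathcal L}^i(\n_i^*).
\]
Here $\n_i^*$ is the decreasing rearrangement of $\n_i$, the function $f_i$ is one of the $\wh s^{\,i}_{1,k}$, and $\widetilde{\mathcal L}^i$ is built from the functions $\wh r^{\,i}_{1,k}$ of another Nikishin system. That system and $f_i$ depend only on the permutation which orders $\n_i$. As in the proof of \cite[Theorem 1.6]{FL}, its generating measures are carried by the same intervals $\Delta_j$ and satisfy \eqref{DR} with the same $\wD_j$.

\begin{proof}[Proof of Theorem \ref{any}]
Apply the reduction to $\n_1+\e_{l_1}$ and to $\n_2$, and call their rearrangements $\nu_1$ and $\nu_2$. Split $\Lambda$ so that the permutations are fixed. The two new systems, with base measure $f_1f_2\sigma_0$, have $\p^*$ as a regular direction. Let $B_j$ and $B_j'$ be their forms for the ordered multi-indices $(\nu_1-\e_{m_1};\nu_2)$ and $(\nu_1;\nu_2+\e_0)$. By Theorem \ref{main}, $B_j'/B_j\to\psi_j$, where $\psi=\psi^{(m_1;0)}$.

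Let $\mathcal V$ be the space of forms $F=\sum_kb_k\wh r^{\,1}_{1,k}$ in $\widetilde{\mathcal L}^1(\nu_1)$ which are orthogonal to $\widetilde{\mathcal L}^2(\nu_2)$. It is spanned by $B_0$ and $B_0'$, and it contains $\A_{\n,0}/f_1$ and $\A_{\n^l,0}/f_1$. For $F\in\mathcal V$, let $\lambda_k(F)$ be the coefficient of $z^{\nu_{1,k}-1}$ in $b_k$, and let
\[
\lambda_{-k-1}(F)=(-1)^k\int x^{\nu_{2,k}}\,\wh r^{\,2}_{1,k}\,F\,f_1f_2\,d\sigma_0 .
\]
Then $\lambda_j(B_0)$ is the leading coefficient of $B_j$ at $\infty$, except that $\lambda_{m_1}(B_0)=0$. Likewise $\lambda_j(B_0')$ is the leading coefficient of $B_j'$, except that $\lambda_{-1}(B_0')=0$. For $j\ge0$ this is immediate. For $j<0$ it follows by repeated use of Fubini's theorem, as in the proof of \cite[Proposition 3]{FLLS}. Consequently, for $k\ge0$,
\begin{equation}\label{lam}
\frac{\lambda_k(B_0)}{\lambda_k(B_0')}\to\frac1{\psi(\infty^{(k)})},\qquad
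\frac{\lambda_{-k-1}(B_0')}{\lambda_{-k-1}(B_0)}\to\psi(\infty^{(-k-1)}).
\end{equation}

The coefficient of $\wh s^{\,1}_{1,l_1}$ in $f_1F$ is $\sum_kT_kb_k$, with fixed polynomials $T_k$. Its degree is at most $n_{1,l_1}$ for all $F\in\widetilde{\mathcal L}^1(\nu_1)$, so $\deg T_k\le n_{1,l_1}+1-\nu_{1,k}$. Therefore $\A_{\n,0}/f_1$ spans the kernel in $\mathcal V$ of $\sum_k\gamma_k\lambda_k$, where $\gamma_k$ is the coefficient of $z^{n_{1,l_1}+1-\nu_{1,k}}$ in $T_k$.

Similarly, $\wh s^{\,2}_{1,l_2}=f_2\sum_kT_k'\wh r^{\,2}_{1,k}$ with fixed polynomials $T_k'$ and $\deg T'_k\le\nu_{2,k}-n_{2,l_2}$. So $\A_{\n^l,0}/f_1$ spans the kernel in $\mathcal V$ of $\sum_k\gamma_k'\lambda_{-k-1}$, where $(-1)^k\gamma_k'$ is the coefficient of $z^{\nu_{2,k}-n_{2,l_2}}$ in $T_k'$.

The vectors $\gamma,\gamma'$ are nonzero, by linear independence, and they take finitely many values. Split $\Lambda$ again so that they are fixed. On an infinite subsequence, $\gamma_k\ne0$ forces $\nu_{1,k}-n_{1,l_1}$ to be bounded, so $p^*_{1,k}=p_{1,l_1}$. In the same way, $\gamma_k'\ne0$ forces $p^*_{2,k}=p_{2,l_2}$.

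At the levels between sheets with equal components of $\p^*$ we have $2P_j=P_{j-1}+P_{j+1}$. There, by \eqref{factor} and Lemmas \ref{weak} and \ref{harnack},
\[
|c_{\m,j-1}/c_{\m,j}|^{1/|\m|}\to e^{-\omega_j}<1
\]
along every ray sequence of multi-indices $\m$ with direction $\p^*$. So the sum $\sum_k\gamma_k\lambda_k(B_0')$ is dominated by the term $k_1=\max\{k:\gamma_k\ne0\}$. The sum $\sum_k\gamma_k'\lambda_{-k-1}(B_0)$ is dominated by the term $k_2=\min\{k:\gamma'_k\ne0\}$. By \eqref{lam}, up to constant factors,
\[
\frac{\A_{\n^l,0}}{\A_{\n,0}}=\frac{B_0'-\theta_\n'B_0}{B_0-\theta_\n B_0'},\qquad
\theta_\n\to\frac1{\psi(\infty^{(k_1)})},\qquad\theta_\n'\to\psi(\infty^{(-k_2-1)}).
\]
The right side tends to the branch on $\RS_0$ of
\[
\frac{\psi-\psi(\infty^{(-k_2-1)})}{1-\psi/\psi(\infty^{(k_1)})}.
\]
This function has degree one, a zero at $\infty^{(-k_2-1)}$ and a pole at $\infty^{(k_1)}$. It is therefore a constant multiple of $\psi^{(k)}$.
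\end{proof}

\begin{thebibliography}{99}

\bibitem{ADY} A. I. Aptekarev, S. A. Denisov and M. L. Yattselev, Strong asymptotics of multiple orthogonal polynomials for Angelesco systems. Part I: Non-marginal directions, arXiv:2404.14391.

\bibitem{ALR} A. I. Aptekarev, G. L\'opez Lagomasino and I. A. Rocha, Ratio asymptotics of Hermite--Pad\'e polynomials for Nikishin systems, Sb. Math. 196 (2005), 1089--1107.

\bibitem{BCL} D. Barrios Rolan\'{\i}a, B. de la Calle Ysern and G. L\'opez Lagomasino, Ratio and relative asymptotics of polynomials orthogonal with respect to varying Denisov-type measures, J. Approx. Theory 139 (2006), 223--256.

\bibitem{Car} R. Carmona, One-dimensional Schr\"odinger operators with random or deterministic potentials: new spectral types, J. Funct. Anal. 51 (1983), 229--258.

\bibitem{DKM} P. Deift, T. Kriecherbauer and K. T.-R. McLaughlin, New results on the equilibrium measure for logarithmic potentials in the presence of an external field, J. Approx. Theory 95 (1998), 388--475.

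\bibitem{Den} S. A. Denisov, On Rakhmanov's theorem for Jacobi matrices, Proc. Amer. Math. Soc. 132 (2004), 847--852.

\bibitem{DY} S. A. Denisov and M. L. Yattselev, Asymptotics of polynomials orthogonal on an interval with varying weights, arXiv:2608.05236.

\bibitem{FLLS} U. Fidalgo Prieto, A. L\'opez Garc\'{\i}a, G. L\'opez Lagomasino and V. N. Sorokin, Mixed type multiple orthogonal polynomials for two Nikishin systems, Constr. Approx. 32 (2010), 255--306; arXiv:0812.1219.

\bibitem{FL} U. Fidalgo Prieto and G. L\'opez Lagomasino, Nikishin systems are perfect, Constr. Approx. 34 (2011), 297--356; arXiv:1001.0554.

\bibitem{GR} A. A. Gonchar and E. A. Rakhmanov, Equilibrium measure and the distribution of zeros of extremal polynomials, Math. USSR-Sb. 53 (1986), 119--130.

\bibitem{GRS} A. A. Gonchar, E. A. Rakhmanov and V. N. Sorokin, Hermite--Pad\'e approximants for systems of Markov-type functions, Sb. Math. 188 (1997), 671--696.

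\bibitem{LL} A. L\'opez Garc\'{\i}a and G. L\'opez Lagomasino, Ratio asymptotic of Hermite--Pad\'e orthogonal polynomials for Nikishin systems. II, Adv. Math. 218 (2008), 1081--1106.

\bibitem{MNT} A. M\'at\'e, P. Nevai and V. Totik, Asymptotics for the ratio of leading coefficients of orthonormal polynomials on the unit circle, Constr. Approx. 1 (1985), 63--69.

\bibitem{Nik} E. M. Nikishin, On simultaneous Pad\'e approximants, Math. USSR-Sb. 41 (1982), 409--425.

\bibitem{NS} E. M. Nikishin and V. N. Sorokin, Rational Approximations and Orthogonality, Transl. Math. Monogr. 92, Amer. Math. Soc., 1991.

\bibitem{Rak} E. A. Rakhmanov, On the asymptotics of the ratio of orthogonal polynomials, I and II, Math. USSR-Sb. 32 (1977), 199--213, and 46 (1983), 105--117.

\bibitem{Rem} C. Remling, The absolutely continuous spectrum of Jacobi matrices, Ann. of Math. 174 (2011), 125--171.

\bibitem{ST} E. B. Saff and V. Totik, Logarithmic Potentials with External Fields, Springer, 1997.

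\bibitem{SY} M. Sodin and P. Yuditskii, Almost periodic Jacobi matrices with homogeneous spectrum, infinite dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions, J. Geom. Anal. 7 (1997), 387--435.

\bibitem{Tot} V. Totik, Weighted Approximation with Varying Weight, Lecture Notes in Math. 1569, Springer, 1994.

\bibitem{VA} W. Van Assche, Ratio asymptotics for multiple orthogonal polynomials, arXiv:1408.1829.

\end{thebibliography}

\end{document}
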